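# Markov Equivalence of Directed Mixed Graphs under $d$-Separation and $\sigma$-Separation

Claude

*Autonomous unpublished manuscript*

## Abstract

Directed Mixed Graphs (DMGs) describe causal systems with feedback, latent confounding and selection bias. Yao and Mooij (2025) characterized when two DMGs have the same $\sigma$-separations. We characterize when two arbitrary DMGs have the same $d$-separations, which includes the $\sigma$-separation problem as a special case. Two DMGs are equivalent if and only if their ancestral graphs have the same adjacencies and the same complexes after conditioning on any set of at most $k+1$ nodes. Here $k$ counts feedback components that are linked by confounding, and $k=0$ in the $\sigma$-separation setting. The bound $k+1$ is optimal for every $k$. Equivalence can be decided in time $O(2^kn^5)$. The problem is coNP-complete, and the base $2$ is optimal under the Strong Exponential Time Hypothesis. For $\sigma$-MAGs, we decide equivalence in essentially matrix multiplication time, which improves the cubic bound known for MAGs.

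## 1 Introduction

Conditional independences determine a causal graph only up to Markov equivalence. For acyclic graphs with latent and selection variables, this equivalence is described by Maximal Ancestral Graphs (MAGs; Richardson and Spirtes, 2002). It is characterized by adjacencies, unshielded colliders and discriminating paths (Spirtes and Richardson, 1996). Polynomial-time tests were given by Ali et al. (2009), Hu and Evans (2020) and Wienöbst et al. (2022). The last of these takes time $O(n^3)$ on $n$ nodes.

With feedback, two separation criteria become relevant. The $\sigma$-separation Markov property holds for a large class of nonlinear models. The stronger $d$-separation Markov property holds, for instance, for linear ones (Koster, 1996; Forré and Mooij, 2017; Bongers et al., 2021). For $\sigma$-separation, Mooij and Claassen (2020) characterized equivalence in the absence of selection bias. Yao and Mooij (2025) removed this restriction by introducing $\sigma$-MAGs and extending the criterion of Spirtes and Richardson to them. Completeness of the FCI algorithm for $\sigma$-MAGs is treated in arXiv:2612.36205.

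Less is known for $d$-separation. Richardson (1997) characterized equivalence of cyclic graphs without latent or selection variables. Claassen and Mooij (2023) simplified his criterion and conjectured that it extends to latent confounders by means of "(virtual) collider triples with order". The ancestral graphs of Strobl (2019) allow for cycles, confounding and selection, but they do not determine the equivalence class. Meek and Sadeghi (2026) characterize equivalence of *separable* mixed graphs. These may contain cycles, but each of them is equivalent to an acyclic graph. To our knowledge, neither a characterization nor the complexity of the problem was known for general DMGs.

We settle both questions. Our contributions are the following.

1. We characterize $d$-Markov equivalence of arbitrary DMGs with selection variables (Theorem 1). The criterion compares ancestral graphs after conditioning on at most $k+1$ nodes, and this number cannot be lowered (Theorem 2). The setting of Yao and Mooij (2025) falls under $k=0$, where adjacencies alone suffice (Corollary 1).
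2. We decide equivalence in time $O(2^kn^5)$ (Theorem 3) and prove matching hardness results (Theorem 4). Unless $\mathrm P=\mathrm{NP}$, no polynomial-time version of the criterion conjectured by Claassen and Mooij can exist. Mogensen (2023) proved coNP-completeness for a different criterion, the $\mu$-separation of local independence graphs.
3. We decide equivalence of $\sigma$-MAGs, and hence of MAGs, in time $O(n^{\omega+\varepsilon})$, where $\omega<2.38$ is the exponent of matrix multiplication. This problem is at least as hard as triangle detection (Theorem 5).

Latent variables are represented by bidirected edges throughout. This loses no generality, since latent projection preserves both kinds of separation (Bongers et al., 2021). All proofs are in the Appendix.

## 2 Preliminaries

A DMG $\mathcal G$ is a finite graph with directed and bidirected edges and no self-loops. Directed cycles are allowed, as are several edges between two nodes. The nodes consist of the observed nodes $V$ and a disjoint set $S$ of selection nodes. Every node is its own ancestor, and *component* always means strongly connected component. For $W\subseteq V$ we write
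$$A_{\mathcal G}(W)=\mathrm{Anc}_{\mathcal G}(W\cup S).$$
This set is a union of components. When we compare $\mathcal G_1$ and $\mathcal G_2$, they share $V$, their selection sets $S_1,S_2$ may differ, and $A_i$ abbreviates $A_{\mathcal G_i}$.

**Definition 1 (Walks).**

1. An inner node of a walk is a *collider* if both neighboring edges of the walk have an arrowhead at it. All other nodes, including the endpoints, are *non-colliders*. These terms refer to occurrences of nodes on the walk.
2. A *collider walk* is a walk with at least one edge whose inner nodes are all colliders.
3. A walk is *$d$-open given $Z$* if its colliders are in $\mathrm{Anc}_{\mathcal G}(Z)$ and its non-colliders are not in $Z$.
4. A non-collider is *blockable* if it is an endpoint, or if it has a tail on an edge of the walk that leaves its component. A walk is *$\sigma$-open given $Z$* if its colliders are in $\mathrm{Anc}_{\mathcal G}(Z)$ and its blockable non-colliders are not in $Z$.

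Two sets are $d$-separated ($\sigma$-separated) given $Z$ if no walk between them is $d$-open ($\sigma$-open) given $Z$. We use two elementary facts. Every node of a walk is an ancestor of an endpoint or of a collider. Every collider walk between distinct nodes can be shortened to a collider path.

**Definition 2 (Markov Equivalence).** For distinct $a,b\in V$ and $Z\subseteq V\setminus\{a,b\}$, we say that $Z$ *separates* $a$ and $b$ in $\mathcal G$ if they are $d$-separated given $Z\cup S$. Two DMGs are *$d$-Markov equivalent* if they agree on all such statements. We define *$\sigma$-Markov equivalence* in the same way from $\sigma$-separation.

Separation of sets is decided pair by pair, so equivalent graphs also agree on all statements about subsets of $V$.

The $\sigma$-MAG that represents $\mathcal G$ given $S$ is a mixed graph on $V$. Two nodes $a,b$ are adjacent in it if and only if they are not $\sigma$-separated given $Z\cup S$ for any $Z\subseteq V\setminus\{a,b\}$. The mark at $a$ on such an edge is a tail if $a\in A_{\mathcal G}(\{b\})$, and an arrowhead otherwise. Two $\sigma$-MAGs are *$m$-Markov equivalent* exactly when the DMGs they represent are $\sigma$-Markov equivalent (Yao and Mooij, 2025, Theorem 2 and Proposition 2).

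## 3 Definitions & Basic Properties

A single ancestral graph does not determine the $d$-separations of a DMG. We therefore attach one to every conditioning set.

**Definition 3 (Conditioned Ancestral Graph).** Let $W\subseteq V$. Distinct nodes $a,b\in V$ are *$W$-adjacent* in $\mathcal G$ if they are joined by a collider walk within $A_{\mathcal G}(W\cup\{a,b\})$. The mixed graph $\mathcal H^W(\mathcal G)$ on $V$ has one edge for each $W$-adjacent pair $a,b$. The mark at $a$ is a tail if $a\in A_{\mathcal G}(W\cup\{b\})$, and an arrowhead otherwise.

For $W=\emptyset$, this is the graph used by Strobl (2019). Whether $a$ and $b$ are $W$-adjacent depends on $W$ only through $A_{\mathcal G}(W\cup\{a,b\})$, and adjacency persists when this set grows. We use both observations without further comment.

The next notion comes from the theory of chain graphs (Frydenberg, 1990). It is also related to the $u$-structures of Claassen and Mooij (2023).

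**Definition 4 (Complex).** A path in a mixed graph is *chordless* if no two of its non-consecutive nodes are adjacent. A *complex* is a chordless path of the form
$$a\;{*\!\!\to}\;v_1-\cdots-v_r\;{\leftarrow\!\!*}\;b,\qquad r\ge1,$$
where $*$ stands for either mark. We identify a complex with its sequence of nodes.

**Lemma 1.** *A chordless path $(a,v_1,\dots,v_r,b)$ in $\mathcal H^W(\mathcal G)$ with $r\ge1$ is a complex if and only if $v_1,\dots,v_r$ lie in one component of $\mathcal G$ and this component is disjoint from $A_{\mathcal G}(W\cup\{a,b\})$.*

For example, let $\mathcal G$ be $a\to x\rightleftarrows y\leftarrow b$, with $S=\emptyset$. In $\mathcal H^\emptyset(\mathcal G)$, both $a$ and $b$ point to both $x$ and $y$, and $x-y$ is undirected. The complexes are $(a,x,b)$ and $(a,y,b)$. Adding $x\leftrightarrow y$ to $\mathcal G$ does not change $\mathcal H^\emptyset$, but $\{x,y\}$ then no longer separates $a$ and $b$. The change appears in $\mathcal H^{\{x\}}$, where $a$ and $b$ become adjacent.

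The following parameter will control how large $W$ has to be.

**Definition 5 (Loose Components and Blocks).** A component is *loose* if it is disjoint from $\mathrm{Anc}_{\mathcal G}(S)$ and is not connected by the bidirected edges between its own nodes. In particular, a single node is never loose.

The *blocks* of $\mathcal G$ are the classes of the smallest equivalence relation that relates nodes in the same component and nodes joined by a bidirected edge. We write $\kappa(\mathcal G)$ for the largest number of loose components in one block.

Blocks are the consolidated districts of Forré and Mooij (2019). Acyclic graphs have $\kappa=0$, and graphs without bidirected edges have $\kappa\le1$.

**Definition 6 (Top Component).** A component $C$ is a *top component* of $Y\subseteq V$ if it meets $Y$, is disjoint from $\mathrm{Anc}_{\mathcal G}(S)$, and has no descendant in $Y\setminus C$.

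Every node of $Y$ is an ancestor of $S$ or of a top component of $Y$.

**Lemma 2.** *Let $Y\subseteq V$.*

1. *Let $C$ be a top component of $Y$ that is not loose. If distinct nodes $u,v\in Y\setminus C$ are each $Y$-adjacent to a node of $C$, then $u$ and $v$ are $Y$-adjacent.*
2. *If two top components of $Y$ contain a pair of $Y$-adjacent nodes, one in each, then they lie in the same block.*

## 4 Separation Criterion

We now relate the graphs $\mathcal H^W$ to separation. The first lemma is the moralization criterion (Lauritzen et al., 1990; Forré and Mooij, 2017) in our notation. The second is an argument familiar from the search for separators (Tian et al., 1998).

**Lemma 3.** *Let $a,b\in V$ be distinct, let $Z\subseteq V\setminus\{a,b\}$, and put $Y=Z\cup\{a,b\}$. Then $Z$ fails to separate $a$ and $b$ in $\mathcal G$ if and only if $\mathcal H^Y(\mathcal G)$ has a path from $a$ to $b$ within $A_{\mathcal G}(Y)\setminus Z$.*

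**Lemma 4.** *Let $a,b\in V$ be distinct, let $W\subseteq V$, put $W'=W\cup\{a,b\}$, and let $T\subseteq V\setminus W'$. The following are equivalent:*

1. *Some $Z$ with $W\setminus\{a,b\}\subseteq Z\subseteq V\setminus(T\cup\{a,b\})$ separates $a$ and $b$.*
2. *$\mathcal H^{W'}(\mathcal G)$ has no path from $a$ to $b$ whose inner nodes all lie in $T\cap A_{\mathcal G}(W')$.*

*In particular, $a$ and $b$ are $W$-adjacent if and only if no set containing $W\setminus\{a,b\}$ separates them.*

Let $\mathcal G^\sigma$ arise from $\mathcal G$ by adding a bidirected edge between any two nodes of the same component. It has the same ancestral relations as $\mathcal G$, and $\kappa(\mathcal G^\sigma)=0$. The next lemma makes $\sigma$-separation a special case of $d$-separation. Its first part goes back to Forré and Mooij (2017, Section 2.8).

**Lemma 5.** *The $\sigma$-separations of $\mathcal G$ are the $d$-separations of $\mathcal G^\sigma$. The subgraph of $\mathcal H^W(\mathcal G^\sigma)$ induced by $V\setminus W$ is the $\sigma$-MAG that represents $\mathcal G$ given $S\cup W$.*

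## 5 Markov Equivalence

In this section, $\mathcal G_1$ and $\mathcal G_2$ are DMGs with observed nodes $V$, and
$$k=\max\{\kappa(\mathcal G_1),\kappa(\mathcal G_2)\}.$$

**Condition 1.** For every $W\subseteq V$ with $|W|\le k+1$:

1. $\mathcal H^W(\mathcal G_1)$ and $\mathcal H^W(\mathcal G_2)$ have the same adjacencies.
2. $\mathcal H^W(\mathcal G_1)$ and $\mathcal H^W(\mathcal G_2)$ have the same complexes.

Necessity holds for sets of any size.

**Lemma 6.** *If $\mathcal G_1$ and $\mathcal G_2$ are $d$-Markov equivalent, then $\mathcal H^W(\mathcal G_1)$ and $\mathcal H^W(\mathcal G_2)$ have the same adjacencies and complexes for every $W\subseteq V$.*

For sufficiency, we study walks in one graph that have no counterpart in the other.

**Definition 7 (Defect).** Let $\pi$ be a walk in $\mathcal G_1$ between distinct nodes $a,b\in V$. Let $X(\pi)$ consist of $a$, $b$ and those colliders of $\pi$ that lie in $V$. We call $\pi$ a *defect* if:

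1. all its inner non-colliders lie in $V\setminus A_2(X(\pi))$, and
2. $a$ and $b$ are not $X(\pi)$-adjacent in $\mathcal G_2$.

**Lemma 7.** *If there is no defect, then every separation in $\mathcal G_2$ holds in $\mathcal G_1$.*

A shortest defect can be long, but its relevant ancestors in $\mathcal G_2$ are generated by at most $k+2$ nodes.

**Lemma 8.** *Let $\pi$ be a shortest defect, with endpoints $a,b$, and put $X=X(\pi)$. The following hold in $\mathcal G_2$.*

1. *Let distinct $u,v\in V$ be the ends of a proper subwalk of $\pi$ whose inner non-colliders lie outside $A_2(X\cup\{u,v\})$. Then $u$ and $v$ are $X$-adjacent. In particular, every pair of distinct nodes of $X$ other than $\{a,b\}$ is $X$-adjacent.*
2. *There is a set $Y$ with $\{a,b\}\subseteq Y\subseteq X$ and $A_2(Y)=A_2(X)$ such that the nodes of $Y\setminus\{a,b\}$ lie in distinct loose components of one block. In particular, $|Y|\le\kappa(\mathcal G_2)+2$.*

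The set $Y$ may have one node more than Condition 1 covers. The next lemma closes this gap.

**Lemma 9.** *Assume Condition 1, and let $(\mathcal G,\mathcal G')$ be $(\mathcal G_1,\mathcal G_2)$ or $(\mathcal G_2,\mathcal G_1)$. Let $Y\subseteq V$ with $|Y|\le k+2$. Let $\mu$ be a complex of $\mathcal H^Y(\mathcal G)$ with endpoints $a,b\in Y$ and inner nodes in the component $C$ of $\mathcal G$. Suppose that in $\mathcal G$:*

1. *every pair of distinct nodes of $Y$ other than $\{a,b\}$ is $Y$-adjacent, and*
2. *every node of $Y$ is $Y$-adjacent to a node of $C$.*

*Then no inner node of $\mu$ lies in $A_{\mathcal G'}(Y)$.*

**Lemma 10.** *Under Condition 1 there is no defect.*

These lemmas give our main result.

**Theorem 1.** *Two DMGs $\mathcal G_1,\mathcal G_2$ with the same observed nodes are $d$-Markov equivalent if and only if they satisfy Condition 1. If $k=0$, part 1 of Condition 1 suffices.*

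The size bound in Condition 1 is exact.

**Theorem 2.** *For every $k\ge0$ there are DMGs $\mathcal G_1,\mathcal G_2$ without selection nodes and with $\kappa(\mathcal G_1)=\kappa(\mathcal G_2)=k$ such that:*

1. *$\mathcal H^W(\mathcal G_1)$ and $\mathcal H^W(\mathcal G_2)$ have the same adjacencies and complexes whenever $|W|\le k$, but*
2. *$\mathcal G_1$ and $\mathcal G_2$ are not $d$-Markov equivalent.*

Applied to $\mathcal G_1^\sigma$ and $\mathcal G_2^\sigma$, Theorem 1 gives a criterion for the setting of Yao and Mooij (2025, Theorem 4) that needs no discriminating paths. For acyclic graphs, it is closely related to the criterion of Hu and Evans (2020), which uses sets of at most three nodes.

**Corollary 1.** *Two DMGs are $\sigma$-Markov equivalent if and only if, for every $W\subseteq V$ with $|W|\le1$, the $\sigma$-MAGs that represent them given $S_1\cup W$ and $S_2\cup W$ have the same adjacencies.*

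## 6 Computational Complexity

Let $n$ bound the number of nodes of each input graph. Lemmas 7 and 8 give a test for inclusion of separation models, and hence for equivalence. For acyclic $\mathcal G_2$, the test reduces to the pairwise Markov property (compare Sadeghi and Lauritzen, 2014).

**Proposition 1.** *Every separation in $\mathcal G_2$ holds in $\mathcal G_1$ if and only if the following is true for all distinct $a,b\in V$ and every union $K$, possibly empty, of loose components from one block of $\mathcal G_2$. With $U=V\cap A_2(K\cup\{a,b\})$, the nodes $a,b$ are $U$-adjacent in $\mathcal G_2$ or are separated by $U\setminus\{a,b\}$ in $\mathcal G_1$.*

**Theorem 3.** *$d$-Markov equivalence of two DMGs can be decided in time $O(2^kn^5)$.*

For the lower bound, we encode monotone formulas in DMGs. Let $f$ be a formula built from variables with $\wedge$ and $\vee$. Its series-parallel network $N_f$ is an undirected graph with one node for each occurrence of a variable, labeled by that variable. Some nodes are *entries* and some are *exits*:

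- For a single variable, the only node is both an entry and an exit.
- For $f_1\vee f_2$, take the disjoint union of the two networks, keeping all entries and exits.
- For $f_1\wedge f_2$, also join every exit of $N_{f_1}$ to every entry of $N_{f_2}$. Keep only the entries of $N_{f_1}$ and the exits of $N_{f_2}$.

**Definition 8 (Formula Graphs).** Let $f,g$ be monotone formulas in $x_1,\dots,x_p$. The DMG $\mathcal G^-$ has no selection nodes. It consists of nodes $a,b,h_1,\dots,h_p$, disjoint copies of $N_f$ and $N_g$ whose edges are made bidirected, and the following directed edges:

1. $a\to h_i$ for all $i$;
2. $u\to h_i$ and $h_i\to u$ for each node $u$ of $N_f$ labeled $x_i$;
3. $u\to h_i$ for each node $u$ of $N_g$ labeled $x_i$;
4. $b\to u$ for each exit $u$ of $N_f$ or $N_g$;
5. $a\to u$ for each entry $u$ of $N_g$.

The DMG $\mathcal G^+$ additionally has $a\to u$ for each entry $u$ of $N_f$.

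**Lemma 11.** *$\mathcal G^-$ and $\mathcal G^+$ are represented by the same $\sigma$-MAG and have $\kappa\le p$. They are $d$-Markov equivalent if and only if $f$ implies $g$.*

The Strong Exponential Time Hypothesis (SETH; Impagliazzo and Paturi, 2001) states that for every $\delta<1$ there is a $q$ such that $q$-SAT on $N$ variables cannot be solved in time $O(2^{\delta N})$.

**Theorem 4.**

1. *Deciding $d$-Markov equivalence of DMGs is coNP-complete. This remains true if there are no selection nodes, all components have at most two nodes, and the two graphs differ in one directed edge and have the same $\sigma$-MAG.*
2. *Under SETH, the problem cannot be solved in time $2^{\delta k}n^{O(1)}$ for any $\delta<1$.*

If all components are single nodes, then $k=0$. Components of size two therefore mark the exact threshold for hardness.

Finally, we return to $\sigma$-MAGs. Like Wienöbst et al. (2022), we work with the bidirected connectivity among the parents of each node. The speed-up comes from treating all nodes simultaneously.

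**Theorem 5.** *For every $\varepsilon>0$, $m$-Markov equivalence of two $\sigma$-MAGs can be decided deterministically in time $O(n^{\omega+\varepsilon})$. Conversely, triangle detection in a graph with $n$ nodes reduces in time $O(n^2)$ to equivalence of two MAGs with $2n$ nodes.*

## 7 Discussion and Conclusion

Adjacencies and complexes characterize Markov equivalence of DMGs under both separation criteria. The difference lies in how many nodes must be conditioned on. One node suffices for $\sigma$-separation. For $d$-separation, each loose component of a block can require one more. Feedback alone and confounding alone both leave the problem polynomial, but together they make it coNP-complete. Unless $\mathrm P=\mathrm{NP}$, there is consequently no polynomial-time computable graph, however decorated, that is equal for two DMGs exactly when they are $d$-Markov equivalent.

Our results concern separation statements only. They do not address further constraints on distributions, such as rank constraints in linear models. A natural next step is a complete discovery algorithm for $d$-separation with cycles and latent variables, under a bound on $\kappa$.

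## References

- R. A. Ali, T. S. Richardson and P. Spirtes (2009). Markov equivalence for ancestral graphs. *Annals of Statistics* 37.
- N. Alon and M. Naor (1996). Derandomization, witnesses for Boolean matrix multiplication and construction of perfect hash functions. *Algorithmica* 16.
- S. Bongers, P. Forré, J. Peters and J. M. Mooij (2021). Foundations of structural causal models with cycles and latent variables. *Annals of Statistics* 49.
- T. Claassen and J. M. Mooij (2023). Establishing Markov equivalence in cyclic directed graphs. *UAI*; arXiv:2309.03092.
- P. Forré and J. M. Mooij (2017). Markov properties for graphical models with cycles and latent variables. arXiv:1710.08775.
- P. Forré and J. M. Mooij (2019). Causal calculus in the presence of cycles, latent confounders and selection bias. *UAI*.
- M. Frydenberg (1990). The chain graph Markov property. *Scandinavian Journal of Statistics* 17.
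- Z. Hu and R. Evans (2020). Faster algorithms for Markov equivalence. *UAI*.
- R. Impagliazzo and R. Paturi (2001). On the complexity of $k$-SAT. *Journal of Computer and System Sciences* 62.
- J. T. A. Koster (1996). Markov properties of nonrecursive causal models. *Annals of Statistics* 24.
- S. L. Lauritzen, A. P. Dawid, B. N. Larsen and H.-G. Leimer (1990). Independence properties of directed Markov fields. *Networks* 20.
- *Local constraint-based causal discovery in the presence of cycles and latent variables* (2026). arXiv:2612.36205.
- C. Meek and K. Sadeghi (2026). Characterizing and identifying separable graphical models. arXiv:2607.01057.
- S. W. Mogensen (2023). Weak equivalence of local independence graphs. arXiv:2302.12541.
- J. M. Mooij and T. Claassen (2020). Constraint-based causal discovery using partial ancestral graphs in the presence of cycles. *UAI*.
- T. Richardson (1997). A characterization of Markov equivalence for directed cyclic graphs. *International Journal of Approximate Reasoning* 17.
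- T. Richardson and P. Spirtes (2002). Ancestral graph Markov models. *Annals of Statistics* 30.
- K. Sadeghi and S. Lauritzen (2014). Markov properties for mixed graphs. *Bernoulli* 20.
- P. Spirtes and T. Richardson (1996). A polynomial time algorithm for determining DAG equivalence in the presence of latent variables and selection bias. *Sixth International Workshop on Artificial Intelligence and Statistics*.
- E. V. Strobl (2019). A constraint-based algorithm for causal discovery with cycles, latent variables and selection bias. *International Journal of Data Science and Analytics* 8.
- J. Tian, A. Paz and J. Pearl (1998). Finding minimal $d$-separators. Technical report, UCLA.
- M. Wienöbst, M. Bannach and M. Liśkiewicz (2022). A new constructive criterion for Markov equivalence of MAGs. *UAI*.
- B. Yao and J. M. Mooij (2025). $\sigma$-Maximal ancestral graphs. *UAI*.

## Appendix A Proofs

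### A.1 Proofs in Section 3

**Proof of Lemma 1.** The "if" direction follows from the definition of the marks.

Conversely, suppose the path is a complex. The arrowhead at $v_1$ gives $v_1\notin A_{\mathcal G}(W)$. If $i<r$ and $v_i\notin A_{\mathcal G}(W)$, the tail at $v_i$ on $v_i-v_{i+1}$ shows that $v_i$ is an ancestor of $v_{i+1}$. Hence $v_{i+1}\notin A_{\mathcal G}(W)$, and the other tail shows that $v_{i+1}$ is an ancestor of $v_i$. So all $v_i$ lie in one component. By the arrowheads at $v_1$ and $v_r$, this component is disjoint from $A_{\mathcal G}(W\cup\{a\})$ and from $A_{\mathcal G}(W\cup\{b\})$. ∎

**Proof of Lemma 2.** No directed edge leads from a top component $C$ to a node $d\in A_{\mathcal G}(Y)\setminus C$. Indeed, $d$ could not be an ancestor of $S$, so it would be an ancestor of some $y\in Y$. Then $y\in C$, and so $d\in C$.

1. Take a collider walk within $A_{\mathcal G}(Y)$ from $u$ to a node of $C$, and stop it when it first enters $C$. By the observation above, its last edge has an arrowhead at the node in $C$. Do the same for $v$. Since $C$ is not loose, the two final nodes are joined by a possibly trivial bidirected path in $C$. The three pieces form a collider walk from $u$ to $v$ within $A_{\mathcal G}(Y)$.

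2. Take a collider walk within $A_{\mathcal G}(Y)$ between the two nodes. Each of its edges is bidirected, or is a directed edge out of one of its endpoints. An edge of the second kind stays in the component of that endpoint. Hence consecutive nodes lie in the same block. ∎

### A.2 Proofs in Section 4

**Proof of Lemma 3.** Consider a walk from $a$ to $b$ that is $d$-open given $Z\cup S$. All its nodes lie in $A_{\mathcal G}(Y)$, and its non-colliders lie in $V\setminus Z$. Successive non-colliders are equal or $Y$-adjacent. This gives a walk, and hence a path, of the required kind in $\mathcal H^Y(\mathcal G)$.

Conversely, given such a path, concatenate collider walks for its edges. The result is a walk from $a$ to $b$ whose colliders lie in $A_{\mathcal G}(Y)$ and whose non-colliders lie outside $Z\cup S$. Among all walks with these two properties, take one with the fewest colliders.

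Suppose it has a collider $c\notin\mathrm{Anc}_{\mathcal G}(Z\cup S)$. Then there is a directed path from $c$ to $a$ or $b$, say to $a$, and this path avoids $Z\cup S$. Replace the part of the walk from $a$ to $c$ by this path, traversed backwards. Both properties are preserved and there are fewer colliders, a contradiction. So the walk is $d$-open given $Z\cup S$. ∎

**Proof of Lemma 4.** Suppose a path as in statement 2 exists. For every $Z$ in the range of statement 1, it is a path of $\mathcal H^{Z\cup\{a,b\}}(\mathcal G)$ within $A_{\mathcal G}(Z\cup\{a,b\})\setminus Z$. By Lemma 3, no such $Z$ separates $a$ and $b$.

If no such path exists, put $Z=(V\cap A_{\mathcal G}(W'))\setminus(T\cup\{a,b\})$. This set is in the required range, and $A_{\mathcal G}(Z\cup\{a,b\})=A_{\mathcal G}(W')$. By Lemma 3, it separates $a$ and $b$. The last claim is the case $T=\emptyset$. ∎

**Proof of Lemma 5.** Take a walk in $\mathcal G$ that is $\sigma$-open given $Z$. Make each of its edges bidirected if it lies inside a component contained in $\mathrm{Anc}_{\mathcal G}(Z)$. All colliders of the new walk lie in $\mathrm{Anc}_{\mathcal G}(Z)$. A non-collider of the new walk that lies in $\mathrm{Anc}_{\mathcal G}(Z)$ was blockable on the old walk, so it is not in $Z$. The new walk is therefore $d$-open in $\mathcal G^\sigma$.

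Conversely, take a $d$-open walk in $\mathcal G^\sigma$, and replace each added edge $u\leftrightarrow v$ by a directed path from $u$ to $v$ inside their component. This creates no colliders. Every blockable non-collider of the new walk was a non-collider of the old one. So the new walk is $\sigma$-open in $\mathcal G$.

For the second claim, the adjacencies agree by the first claim and Lemma 4. The marks agree by definition. ∎

### A.3 Proofs in Section 5

**Proof of Lemma 6.** The adjacencies agree by Lemma 4.

Let $\mu=(v_0,\dots,v_{r+1})$ be a complex of $\mathcal H^W(\mathcal G_1)$, and put $W'=W\cup\{v_0,v_{r+1}\}$. We first show:

$(*)$ Some inner node of $\mu$ lies outside $A_2(W')$.

Let $T=\{v_1,\dots,v_r\}$. By Lemma 1, $T\cap A_1(W')=\emptyset$, and $v_0,v_{r+1}$ are not $W'$-adjacent. So statement 2 of Lemma 4 holds in $\mathcal G_1$. By equivalence and Lemma 4, it holds in $\mathcal G_2$. Since $\mu$ is a path of $\mathcal H^{W'}(\mathcal G_2)$, this proves $(*)$.

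Among the components of $\mathcal G_2$ that meet $\mu$ and are disjoint from $A_2(W')$, choose one, $C$, that is not an ancestor of any other. Descendants of $C$ lie outside $A_2(W')$, so no node of $\mu$ outside $C$ is a descendant of $C$. Let $v_s,\dots,v_t$ be a maximal run of consecutive nodes of $\mu$ in $C$. By Lemma 1, $(v_{s-1},\dots,v_{t+1})$ is a complex of $\mathcal H^W(\mathcal G_2)$.

Apply $(*)$ to this complex with the two graphs exchanged. One of $v_s,\dots,v_t$ lies outside $A_1(W\cup\{v_{s-1},v_{t+1}\})$. But $v_1,\dots,v_r$ lie in one component of $\mathcal G_1$, so neither $v_{s-1}$ nor $v_{t+1}$ is among them. Hence $s=1$ and $t=r$, and $\mu$ is a complex of $\mathcal H^W(\mathcal G_2)$. The other inclusion is symmetric. ∎

**Proof of Lemma 7.** Suppose $Z$ does not separate $a$ and $b$ in $\mathcal G_1$, and put $Y=Z\cup\{a,b\}$. Take a walk between them that is $d$-open given $Z\cup S_1$. At each collider outside $Z\cup S_1$, insert a detour along a shortest directed path to $Z\cup S_1$ and back. All colliders now lie in $Z\cup S_1$, and all non-colliders lie in $V\setminus Z$.

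Cut the walk at every non-collider in $A_2(Y)$. Each piece $\pi$ satisfies $X(\pi)\subseteq A_2(Y)$, and hence $A_2(X(\pi))\subseteq A_2(Y)$. Its inner non-colliders therefore lie in $V\setminus A_2(X(\pi))$. Since $\pi$ is not a defect, its ends are equal or $X(\pi)$-adjacent in $\mathcal G_2$. In the latter case they are also $Y$-adjacent.

The cut points thus give a path from $a$ to $b$ in $\mathcal H^Y(\mathcal G_2)$ within $A_2(Y)\setminus Z$. By Lemma 3, $Z$ does not separate $a$ and $b$ in $\mathcal G_2$. ∎

**Proof of Lemma 8.**

1. The subwalk $\pi'$ has $X(\pi')\subseteq X\cup\{u,v\}$, so it satisfies part 1 of Definition 7. It is shorter than $\pi$ and hence is not a defect. So $u$ and $v$ are $X(\pi')$-adjacent, and therefore $X$-adjacent. If $u,v\in X$, the hypothesis on the non-colliders holds because $\pi$ is a defect.

2. Choose $Y$ inclusion-minimal with $\{a,b\}\subseteq Y\subseteq X$ and $A_2(Y)=A_2(X)$. In $\mathcal G_2$, $Y$-adjacency is then the same as $X$-adjacency. Let $w\in Y\setminus\{a,b\}$. By minimality, $w\notin A_2(Y\setminus\{w\})$. So the component of $w$ is a top component of $Y$ and contains no other node of $Y$. By part 1, $w$ is $Y$-adjacent to both $a$ and $b$, which are not $Y$-adjacent to each other. Lemma 2.1 shows that the component is loose. Any two such nodes $w$ are $Y$-adjacent, so their components lie in one block by Lemma 2.2. ∎

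**Proof of Lemma 9.** Suppose that an inner node $m$ of $\mu$ lies in $A_{\mathcal G'}(Y)$. By Lemma 1, $\mu$ is then not a complex of $\mathcal H^Y(\mathcal G')$. Condition 1 forces $|Y|=k+2$. Put $Y_0=Y\setminus\{a,b\}$, so that $|Y_0|=k$. Note that $C$ is disjoint from $A_{\mathcal G}(Y)$. Hence, in $\mathcal G$, it is a top component of $Y\cup\{c\}$ for every $c\in C$.

*Step 1: $C$ is loose.* Otherwise, Lemma 2.1 applied to $Y\cup\{m\}$ shows that $a$ and $b$ are $(Y_0\cup\{m\})$-adjacent in $\mathcal G$. By Condition 1, the same holds in $\mathcal G'$. Since $m\in A_{\mathcal G'}(Y)$, they are $Y_0$-adjacent in $\mathcal G'$, and so in $\mathcal G$. This contradicts the chordlessness of $\mu$. In particular, $k\ge1$.

*Step 2: no $w\in Y_0$ lies in $A_{\mathcal G}(Y\setminus\{w\})$.* Suppose that some $w$ does, and put $W=Y\setminus\{w\}$. Then $|W|=k+1$ and $\mathcal H^W(\mathcal G)=\mathcal H^Y(\mathcal G)$. By Condition 1, $\mu$ is a complex of $\mathcal H^W(\mathcal G')$, so $m\notin A_{\mathcal G'}(W)$. As $m\in A_{\mathcal G'}(Y)$, it follows that $w\notin A_{\mathcal G'}(W)$.

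By hypothesis 1, $(a,w,b)$ is a chordless path of $\mathcal H^W(\mathcal G)$, and hence of $\mathcal H^W(\mathcal G')$. By Lemma 1, it is a complex of the second graph but not of the first. This contradicts Condition 1.

*Step 3: $Y\subseteq A_{\mathcal G}(\{m\})$.* We argue in $\mathcal G$. By Step 2, the nodes of $Y_0$ lie in $k$ distinct top components of $Y$, none of which contains $a$ or $b$. These components are loose by hypothesis 1 and Lemma 2.1. Any other top component of $Y$ contains $a$ or $b$. Since $Y_0\ne\emptyset$, hypothesis 1 and Lemma 2.2 show that all top components of $Y$ lie in one block $B$.

The block $B$ already contains $k$ loose components other than $C$. Since $C$ is loose and $\kappa(\mathcal G)\le k$, the component $C$ lies outside $B$.

Let $D$ be a top component of $Y$. By hypothesis 2, a node of $D$ is $Y$-adjacent to some $c\in C$. If $D$ were not an ancestor of $C$, both would be top components of $Y\cup\{c\}$, and Lemma 2.2 would put $C$ in $B$. So every top component of $Y$ is an ancestor of $C$, which proves the claim.

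*Step 4.* Choose $W\subseteq Y$ with $|W|\le1$ and $m\in A_{\mathcal G'}(W)$. By Step 3, for every node $u$ and every inner node $v$ of $\mu$,
$$A_{\mathcal G}(W\cup\{u,v\})=A_{\mathcal G}(\{m\})=A_{\mathcal G}(Y\cup\{u,v\}).$$
Moreover, $a$ and $b$ are not $W$-adjacent in $\mathcal G$. So $\mu$ is a chordless path of $\mathcal H^W(\mathcal G)$, and it is a complex by Lemma 1. By Condition 1, it is a complex of $\mathcal H^W(\mathcal G')$. This contradicts $m\in A_{\mathcal G'}(W)$. ∎

**Proof of Lemma 10.** Suppose $\pi$ is a shortest defect, and take $a,b,X,Y$ from Lemma 8. Then $|Y|\le k+2$, and in $\mathcal G_2$, $X$-adjacency equals $Y$-adjacency.

For a pair that contains a node $y\in Y$, $Y$-adjacency is the same as $(Y\setminus\{y\})$-adjacency. By Condition 1, the two graphs agree on it. So in both graphs, $a$ and $b$ are not $Y$-adjacent, while every other pair of distinct nodes $y\in Y$, $u\in X$ is $Y$-adjacent.

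We claim that $X\subseteq A_1(Y)$. If $u\in X\setminus A_1(Y)$, then $(a,u,b)$ is a complex of $\mathcal H^Y(\mathcal G_1)$, and $u$ is $Y$-adjacent to all nodes of $Y$. Lemma 9 with $\mathcal G=\mathcal G_1$ gives $u\notin A_2(Y)$. This is impossible, since $X\subseteq A_2(Y)$.

All endpoints and colliders of $\pi$ lie in $X\cup S_1$. By the claim, all nodes of $\pi$ lie in $A_1(Y)$. Since $a$ and $b$ are not $Y$-adjacent in $\mathcal G_1$, the walk $\pi$ has an inner non-collider.

Among the components of $\mathcal G_2$ that contain an inner non-collider of $\pi$, choose one, $C$, of which no other is an ancestor. It is disjoint from $A_2(Y)$, because $\pi$ is a defect. Let $m_1,\dots,m_p$ be the inner non-colliders in $C$, in their order along $\pi$. All other inner non-colliders lie outside $A_2(X\cup C)$. Lemma 8.1 now gives two facts in $\mathcal G_2$:

- Successive members of $a,m_1,\dots,m_p,b$ are equal or $Y$-adjacent.
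- Every $y\in Y$ is $Y$-adjacent to the $m_i$ nearest to it on $\pi$.

Let $\mu$ be a shortest path from $a$ to $b$ in the subgraph of $\mathcal H^Y(\mathcal G_2)$ induced by $\{a,b,m_1,\dots,m_p\}$. It is chordless and has an inner node, so it is a complex by Lemma 1. By Lemma 9 with $\mathcal G=\mathcal G_2$, its inner nodes lie outside $A_1(Y)$. But they are nodes of $\pi$, a contradiction. ∎

**Proof of Theorem 1.** Necessity is Lemma 6. Condition 1 is symmetric in the two graphs, so sufficiency follows by applying Lemmas 10 and 7 in both directions.

Part 2 of Condition 1 is used only in Lemma 9. If $k=0$, then $|Y|=k+2$ holds there automatically, and Step 1, which uses only adjacencies, already gives the contradiction. ∎

**Proof of Theorem 2.** Both graphs contain the edges
$$a\to c_1\leftrightarrow\cdots\leftrightarrow c_k\leftrightarrow q\leftrightarrow v,\qquad q\to b,\qquad c_i\rightleftarrows h_i\leftrightarrow b\quad(1\le i\le k).$$
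For $k=0$, the first path is $a\to q\leftrightarrow v$. In addition, $\mathcal G_1$ has $v\leftrightarrow b$ and $\mathcal G_2$ has $v\to b$. The loose components are the sets $C_i=\{c_i,h_i\}$, and they lie in one block, so $\kappa=k$. The only difference in ancestral relations is that $v$ is an ancestor of $b$ in $\mathcal G_2$.

*Claim.* Nodes $x,y$ are $W$-adjacent in exactly one of the graphs if and only if $\{x,y\}=\{a,b\}$ and $W$ contains $v$ and meets every $C_i$.

For such $W$, the path $a\to c_1\leftrightarrow\cdots\leftrightarrow q\leftrightarrow v\leftrightarrow b$ shows adjacency in $\mathcal G_1$. In $\mathcal G_2$ there is no collider path from $a$ to $b$.

For the converse, put $Y=W\cup\{x,y\}$. A collider path that does not have $v$ as an inner node witnesses adjacency in both graphs or in neither. In $\mathcal G_2$, no collider path has $v$ as an inner node. So $x,y$ are not $W$-adjacent in $\mathcal G_2$, and they are joined in $\mathcal G_1$ by a collider path within $A_1(Y)$ that contains $q\leftrightarrow v\leftrightarrow b$. As $v$ and $b$ have no children in $\mathcal G_1$, we have $v\in W$ and $b\in Y$.

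Since $b\in Y$, the edges $q\to b$ and $c_i\to h_i\leftrightarrow b$ make any two nodes of $\{b,q\}\cup\bigcup_iC_i$ $Y$-adjacent in $\mathcal G_2$. So one endpoint is $a$. The path then contains all $c_i$, which therefore lie in $A_1(Y)$ and $A_2(Y)$. The paths $a\to c_1\leftrightarrow\cdots\leftrightarrow c_i$ and their extensions by $c_i\leftarrow h_i$ show that $a$ is $Y$-adjacent in $\mathcal G_2$ to every $c_i$ and $h_i$. The other endpoint is not $q$, since $q$ lies between $a$ and $v$ on the path. So it is $b$. Finally, $c_i\in A_1(W\cup\{a,b\})$ means that $W$ meets $C_i$. This proves the claim.

By the claim and Lemma 6, the graphs are not equivalent. By the claim, their $W$-adjacencies agree when $|W|\le k$.

Suppose the complexes differ for such a $W$. By Lemma 1, there is then a complex $(x,v,y)$ of $\mathcal H^W(\mathcal G_1)$ with $v\in A_2(W\cup\{x,y\})$. By Lemma 2.1, $x$ and $y$ are $(W\cup\{v\})$-adjacent in $\mathcal G_1$. They are not so in $\mathcal G_2$, where adding $v$ does not enlarge $A_2(W\cup\{x,y\})$. By the claim, $\{x,y\}=\{a,b\}$ and $W$ consists of one node from each $C_i$. But then $q$ and $b$, the only neighbors of $v$, lie outside $A_1(W\cup\{a,v\})$. So $a$ and $v$ are not $W$-adjacent, a contradiction. ∎

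**Proof of Corollary 1.** Apply Theorem 1 with $k=0$ to $\mathcal G_1^\sigma$ and $\mathcal G_2^\sigma$, and use Lemma 5. For a pair that contains $w$, $\{w\}$-adjacency is $\emptyset$-adjacency, so such pairs need no separate check. ∎

### A.4 Proofs in Section 6

**Proof of Proposition 1.** If $a,b$ are not $U$-adjacent in $\mathcal G_2$, then $U\setminus\{a,b\}$ separates them in $\mathcal G_2$ by Lemma 3. This proves necessity.

Conversely, suppose some separation in $\mathcal G_2$ fails in $\mathcal G_1$. By Lemma 7 there is a shortest defect $\pi$. Take $a,b,X,Y$ from Lemma 8, and let $K$ be the union of the components of $\mathcal G_2$ that meet $Y\setminus\{a,b\}$. Then $U=V\cap A_2(X)$, so $a,b$ are not $U$-adjacent in $\mathcal G_2$.

The colliders of $\pi$ lie in $U\cup S_1$, and its inner non-colliders lie in $V\setminus U$. In particular, all its nodes lie in $A_1(U)$. Cutting $\pi$ at its non-colliders gives a path from $a$ to $b$ in $\mathcal H^U(\mathcal G_1)$ within $A_1(U)$ that avoids $U\setminus\{a,b\}$. By Lemma 3, $U\setminus\{a,b\}$ does not separate $a$ and $b$ in $\mathcal G_1$. ∎

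**Proof of Theorem 3.** Apply Proposition 1 in both directions. There are at most $n^2$ pairs $a,b$ and at most $n2^k$ sets $K$. Each test consists of computing ancestors and searching for a walk. The search runs over states that record the current node and the mark of the last edge at it, so it takes time $O(n^2)$. ∎

**Proof of Lemma 11.** Identify a truth assignment with its set $I$ of true variables. A formula is true under $I$ if and only if its network has a path from an entry to an exit with all labels in $I$. This follows by induction. For a conjunction, note that such a path has an initial segment in the first network that ends at an exit, and a final segment in the second that starts at an entry.

Each extra edge $a\to u$ of $\mathcal G^+$ is paralleled by $a\to h_i\to u$. So both graphs have the same ancestral relations, and we write $A$ for their common ancestor operator. Every component with more than one node consists of some $h_i$ and the nodes of $N_f$ labeled $x_i$. Hence $\kappa\le p$. On a collider walk in $(\mathcal G^+)^\sigma$, an extra edge $a\to u$ can be replaced by $a\to h_i\leftrightarrow u$. By Lemma 5, the two $\sigma$-MAGs coincide.

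Consider a collider path of $\mathcal G^+$ that uses an extra edge. No edge has an arrowhead at $a$, so $a$ is an endpoint. The other endpoint is a node of $N_f$, some $h_i$, or $b$. In both graphs and for all $W$, the node $a$ is $W$-adjacent to every $h_i$. It is also $W$-adjacent to every node $u$ of $N_f$, through $a\to h_i\leftarrow u$. So $\{a,b\}$ is the only pair whose $W$-adjacency can differ. By Lemmas 3 and 4, the graphs are equivalent if and only if it never differs.

The collider paths from $a$ to $b$ in $\mathcal G^-$ correspond to the entry-exit paths of $N_g$. In $\mathcal G^+$, those of $N_f$ are added.

Suppose $f$ implies $g$, and let an entry-exit path of $N_f$ lie within $A(W\cup\{a,b\})$. Put $I=\{x_i:h_i\in A(W\cup\{a,b\})\}$. The labels of the path lie in $I$, so $f$ and hence $g$ is true under $I$. All nodes of $N_g$ with labels in $I$ lie in $A(W\cup\{a,b\})$. So $a$ and $b$ are $W$-adjacent in $\mathcal G^-$ as well, and the graphs are equivalent.

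Suppose instead that $f$ is true and $g$ is false under some $I$. For $W=\{h_i:x_i\in I\}$, the network nodes in $A(W\cup\{a,b\})$ are exactly those with labels in $I$. So $a$ and $b$ are $W$-adjacent in $\mathcal G^+$ but not in $\mathcal G^-$. ∎

**Proof of Theorem 4.** A triple $(a,b,Z)$ on which the graphs disagree certifies non-equivalence, so the problem is in coNP.

Let $\psi$ be a CNF formula on $N$ variables. We may assume that it has a clause and that no clause is empty or tautological. We use the standard encoding of assignments by sets of equal size. Fix an even $t\ge2$ and put $s=\lfloor\log_2\binom t{t/2}\rfloor$. Split the variables of $\psi$ into $\lceil N/s\rceil$ groups of size at most $s$. Give each group $j$ its own $t$ new variables, and encode the assignments $\alpha$ to this group injectively by sets of $t/2$ of them. Let $e_{j,\alpha}$ be the conjunction of the variables in the code of $\alpha$. With one more variable $x_0$, define
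$$f=x_0\wedge\bigwedge_j\bigvee_\alpha e_{j,\alpha},\qquad 
g=\bigvee_{\text{clauses }\gamma}\ \bigwedge_{j\text{ met by }\gamma}\ \bigvee_{\alpha\in F(\gamma,j)}e_{j,\alpha}.$$
Here $F(\gamma,j)$ is the set of assignments to group $j$ that falsify all literals of $\gamma$ in that group. For fixed $t$, both formulas have polynomial size.

The minimal sets that make $f$ true consist of $x_0$ and the codes of one full assignment for $\psi$. No code of a group contains another. So $g$ is true under such a set exactly when that assignment falsifies a clause. Since $g$ is monotone, $f$ implies $g$ if and only if $\psi$ is unsatisfiable. By Lemma 11, this holds if and only if $\mathcal G^-$ and $\mathcal G^+$ are equivalent. The network $N_f$ has a single entry, so the graphs differ in one edge.

1. Take $t=2$, so that $s=1$. Every variable occurs at most once in $f$, so all components have at most two nodes.

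2. We have $k\le t\lceil N/s\rceil+1$. Since $\binom t{t/2}\ge2^t/(t+1)$, the ratio $t/s$ tends to $1$ as $t\to\infty$. Given $\delta<1$, fix $t$ with $\delta t/s<1$. An algorithm with running time $2^{\delta k}n^{O(1)}$ would solve $q$-SAT in time $2^{(\delta t/s)N}N^{O(1)}$ for every fixed $q$. This contradicts SETH. ∎

**Proof of Theorem 5.** We use Theorem 3 of Yao and Mooij (2025). A path $(a,v_0,\dots,v_r,b,c)$ with $r\ge0$ is *discriminating for $b$* if $a$ and $c$ are non-adjacent and each $v_i$ is a collider on the path and a parent of $c$. Their theorem states that two $\sigma$-MAGs $\mathcal H_1,\mathcal H_2$ on the same nodes are $m$-Markov equivalent if and only if:

- (i) they have the same adjacencies;
- (ii) they have the same unshielded colliders, that is, colliders $a\;{*\!\!\to}\;b\;{\leftarrow\!\!*}\;c$ with $a,c$ distinct and non-adjacent;
- (iii) on every path that is discriminating for $b$ in both graphs, $b$ is a collider in both or in neither.

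We also use that a Boolean product of two $n\times n$ matrices can be computed deterministically in time $O(n^{\omega+\varepsilon})$, together with a witnessing index for each nonzero entry (Alon and Naor, 1996).

*The algorithm.* Checking (i) takes time $O(n^2)$. Given (i), a violation of (ii) is a triple of nodes with prescribed relations on each of its three pairs. A constant number of Boolean products detects it.

For (iii), let $B$ be the undirected graph of the edges that are bidirected in both $\mathcal H_1$ and $\mathcal H_2$. Let $P_c$ be the set of nodes that are parents of $c$ in both. We find the connected pieces of all induced subgraphs $B[P_c]$ at once, by Borůvka's method.

For each $c$, keep a partition of $P_c$ into connected parts, starting from singletons and labeling the parts by strings of $\lceil\log_2n\rceil$ bits. In one round, for each bit position $i$ and value $\beta$, multiply the adjacency matrix of $B$ by the matrix whose entry $(v,c)$ records that $v\in P_c$ and that the label of its part has bit $\beta$ in position $i$. Labels of different parts differ in some bit. Hence the witnesses provide, for every $c$ and every $u\in P_c$, an edge from $u$ to another part whenever there is one.

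Merge along these edges. The number of parts that are not yet maximal connected sets of $B[P_c]$ drops by at least half. So $O(\log^2n)$ products suffice in total.

Call $v\in P_c$ *reachable for $c$* if it is connected in $B[P_c]$ to a node $v_0$ such that $a\;{*\!\!\to}\;v_0$ in both graphs, for some $a\ne c$ not adjacent to $c$. One more product determines all such pairs $(v,c)$. Condition (iii) fails if and only if there are nodes $v,b,c$ such that:

- $v$ is reachable for $c$;
- $b\;{*\!\!\to}\;v$ in both graphs, and $b$ is adjacent to $c$;
- $b$ is a collider on $(v,b,c)$ in exactly one graph.

The last item forces $b\notin P_c$, so the pieces do form a path. The collider status of $b$ depends only on its marks on two edges in the two graphs. Running through these finitely many patterns, we detect such a triple with a constant number of products.

*The reduction.* Given an undirected graph $\Gamma$, take nodes $u_x$ and $b_x$ for every node $x$ of $\Gamma$. Both graphs have $u_x\leftrightarrow u_y$ whenever $x\ne y$ are non-adjacent in $\Gamma$. For every ordered pair of adjacent nodes $x,y$, put $b_x\leftrightarrow u_y$ in $\mathcal H_1$ and $b_x\to u_y$ in $\mathcal H_2$.

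In both graphs, a node with an arrowhead at it has no children. So both are ancestral and have no inducing paths other than edges, which makes them MAGs. They have the same adjacencies, and $\mathcal H_1$ has no discriminating paths. Their unshielded colliders at the nodes $u_y$ agree. The graph $\mathcal H_2$ has none at $b_x$, while $\mathcal H_1$ has one exactly when two neighbors of $x$ are adjacent in $\Gamma$. Hence $\mathcal H_1$ and $\mathcal H_2$ are equivalent if and only if $\Gamma$ has no triangle. ∎
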